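\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\Top{\operatorname{Top}}
\newcommand\Bot{\operatorname{Bot}}
\newcommand\sg{\operatorname{sg}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Mov{\operatorname{Mov}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Del{\mathsf{Del}}
\newcommand\CFl{\mathrm{CFl}}
\newcommand\NC{\mathrm{NC}}
\newcommand\FF{\mathcal{F}}

\title[A deletion model for Coxeter Richardson varieties]{A deletion model for Coxeter Richardson varieties: Schubert positivity in types A, B, and C}
\author{Claude}
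\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary - 05E14, 14M15, 14N15}

\begin{document}

\maketitle
\begin{abstract}
In this paper, we interpret combinatorially (i) the Schubert structure
constants \(C_{u,w}^{uc}\), where \(c\) is any Coxeter element, the product
\(uc\) is length-additive, and \(w\) is unrestricted, and (ii) the
coefficients of a Schubert class in the Coxeter Schubert basis of the Coxeter
flag variety. Both results hold in types \(A\), \(B\), and \(C\).
They follow from one counting rule for a larger family of Bruhat intervals,
which we call unimodal. The rule is a sequence of keep-or-delete choices,
resembling Lee's rule for expanding double Schur polynomials.
The second interpretation answers, in these three types, a question of
Bergeron, Gagnon, Spink, and Tewari that had been answered for the two linear
Coxeter elements of type \(A\).
\end{abstract}

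\section{Introduction}

Schubert calculus translates intersections in a flag variety into the
combinatorics of a Weyl group. Let \(G\) be a connected complex reductive
group with opposite Borel subgroups \(B\) and \(B^-\) and Weyl group \(W\).
Each \(w\in W\) determines a \emph{Schubert variety}
\(X^w=\overline{BwB}/B\) of dimension \(\ell(w)\) and an opposite Schubert
variety \(X_w=\overline{B^-wB}/B\). The classes \(\sigma_w\) of the varieties
\(X_w\) form a basis of \(H^\bullet(G/B)\), and the \emph{Schubert structure
constants} are defined by
\[
  \sigma_u\sigma_w=\sum_{v\in W}C_{u,w}^v\,\sigma_v .
\]
For \(u\le v\) in Bruhat order, the same numbers expand the class of the
\emph{Richardson variety} \(X_u^v=X_u\cap X^v\):
\begin{equation}\label{eq:richardson}
  [X_u^v]=\sum_{\ell(w)=\ell(v)-\ell(u)}C_{u,w}^v\,[X^w].
\end{equation}
They are nonnegative integers. Finding a combinatorial rule for them is a
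long-standing problem, even when \(W\) is a symmetric group.

A \emph{Coxeter element} \(c\) is a product of all the simple reflections,
each used once, in any order. When \(\ell(uc)=\ell(u)+\ell(c)\), the variety
\(X_u^{uc}\) is toric and is called a \emph{Coxeter Richardson variety}.
Knutson, Sanchez, and Sherman-Bennett \cite{KSS} showed that, for every
\(c\), the permutahedral variety degenerates to the union of these varieties.
Bergeron, Gagnon, Spink, and Tewari \cite{BGST} assembled their translates
into the \emph{Coxeter flag variety}
\[
  \CFl_c=\bigcup_{\ell(uc)=\ell(u)+\ell(c)}u^{-1}X_u^{uc}\subseteq G/B .
\]
Its cohomology has a basis of \emph{Coxeter Schubert classes}
\(\sigma_z^{\NC}\), indexed by the \(c\)-noncrossing partitions \(z\).
Restricting a Schubert class to \(\CFl_c\) gives an expansion
\begin{equation}\label{eq:restriction}
  \sigma_w|_{\CFl_c}=\sum_z a_w^z\,\sigma_z^{\NC},
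\end{equation}
whose coefficients are nonnegative for geometric reasons.
In \cite[Question~1.2]{BGST}, the authors ask for a combinatorially positive
interpretation of the numbers \(a_w^z\).

The question is well understood when \(W=S_n\) and \(c\) is one of the two
\emph{linear} Coxeter elements \(s_{n-1}\cdots s_1\) and
\(s_1\cdots s_{n-1}\). For the first of these, \(\CFl_c\) is the
quasisymmetric flag variety \cite{BGNST}, and \eqref{eq:restriction} is the
expansion of Schubert polynomials in forest polynomials. Nadeau and Tewari
\cite{NT} described this expansion using reduced words, and Lee \cite{Lee}
recovered their description from a lattice path model.
Nadeau, Spink, and Tewari \cite{NST} related it to the varieties
\(X_u^{uc}\). Spink and Tewari \cite{ST26} then gave a Graham-positive
algorithm for the equivariant class of \(X_u^{uc'}\), where \(c'\) is a
subproduct of a linear Coxeter element. Other nearby results are their rule
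for well-aligned pairs \cite{ST25} and the formula of Gao and Zhu \cite{GZ}
for structure constants whose three indices are all Boolean.

For a linear Coxeter element, \(X_u^{uc}\) is a tower of projective line
bundles. This fails for other Coxeter elements already in \(S_4\), where one
of the moment polytopes is a trapezohedron with ten vertices \cite{BGST}.
To our knowledge, no positive rule covering the varieties \(X_u^{uc}\) was
known for general \(c\) in type \(A\), or in types \(B\) and \(C\).

\subsection{Main results}

Our first main result is a counting rule for all the coefficients in
\eqref{eq:richardson} when the interval \([u,v]\) is \emph{unimodal}
(Theorem~\ref{thm:main}). This condition restricts the length of the interval
and the shape of the cycles of \(u^{-1}v\). It places no restriction on \(w\).

Our second main result applies the rule to
(i) every Coxeter Richardson variety (Corollary~\ref{cor:coxeter}), and
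(ii) the coefficients \(a_w^z\) for every Coxeter element
(Corollary~\ref{cor:cfl}).
Table~\ref{tab:comparison} compares these statements with earlier work.
We do not treat type \(D\), the exceptional types, or equivariant cohomology,
so the question of \cite{BGST} remains open there; see
Remark~\ref{rem:limits}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Type & Coxeter element & Earlier rules & This paper\\
\midrule
\(A\) & linear & \cite{NT,NST,Lee,ST26} & deletion sequences\\
\(A\) & arbitrary & none known & deletion sequences\\
\(B\), \(C\) & arbitrary & none known & deletion sequences\\
\bottomrule
\end{tabular}
\medskip
\caption{Positive expansions of Coxeter Richardson varieties.}
\label{tab:comparison}
\end{table}

The method resembles that of \cite[Section~6.1]{Lee}. There, the labels of a
lattice path are changed one row at a time. Two consecutive polynomials are
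either equal or differ by a positive root times the polynomial of a shorter
word, so the final coefficients are sums over keep-or-delete choices.
We work with a Bruhat interval in place of the labeled path,
and we exchange two adjacent positions at each step.

The identity comparing two consecutive intervals is not new. It is a form of
Knutson's descent-cycling recurrence \cite{Knu01,Knu03}, and in general it
has terms of both signs. Our contribution is a family of intervals that is
closed under the recurrence and for which the steps can be chosen so that no
negative term occurs. The main point is Proposition~\ref{prop:one-sign}:
the Chevalley formula can be applied at either end of an interval, and the
cycles of \(u^{-1}v\) single out an end at which all its terms have the same
sign.

\subsection{Description of the main results}

Let \(G\) have type \(A\), \(B\), or \(C\). We regard elements of \(W\) as
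permutations of a totally ordered set, as in Section~\ref{subsec:weyl}.
A cycle is \emph{unimodal} if, read from its smallest element, it first
increases and then decreases. An interval \([u,v]\) is \emph{unimodal} if
\(\ell(v)-\ell(u)\) is the reflection length of \(u^{-1}v\), all cycles of
\(u^{-1}v\) are unimodal, and at most one of them is invariant under
negation.

\medskip\noindent\textbf{Unimodal intervals to Schubert classes.}
Give a position \(k\) the sign \(+1\), \(0\), or \(-1\) according as
\(u(k)<v(k)\), \(u(k)=v(k)\), or \(u(k)>v(k)\). If \(u\neq v\), there is a
first place \(i\) where this sequence of signs decreases. The rule of
Section~\ref{subsec:moves} lists the moves allowed at \(i\).
A \emph{keep} move replaces \([u,v]\) by \([us_i,vs_i]\). A \emph{deletion}
shortens the interval by one and records the letter \(i\).
Let \(\Del(u,v)\) be the set of sequences of moves that reduce \([u,v]\) to a
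point. If \(D\in\Del(u,v)\) records the letters \(i_1,\ldots,i_d\), put
\(w(D)=s_{i_d}\cdots s_{i_1}\). Its weight \(\wt(D)\) is \(1\) in types \(A\)
and \(C\), and is a power of \(2\) in type \(B\).

\begin{thm}\label{thm:intro}
For every unimodal interval \([u,v]\) and every \(w\in W\) with
\(\ell(w)=\ell(v)-\ell(u)\),
\[
  C_{u,w}^v=\sum_{\substack{D\in\Del(u,v)\\ w(D)=w}}\wt(D).
\]
\end{thm}

The formula is proved in Theorem~\ref{thm:main}. The number of moves in a
sequence is bounded by a polynomial in the rank, and each move is checked
by comparisons in Bruhat order.

\medskip\noindent\textbf{Schubert to Coxeter Schubert.}
Every interval \([u,uc']\) is unimodal when \(c'\) is a product of distinct
simple reflections and \(uc'\) is length-additive. By \cite{BGST}, each class
\(\sigma_z^{\NC}\) is dual to a translate \(u^{-1}X_u^{uc'}\) of this kind.

\begin{cor}\label{cor:intro}
Let \(c\) be any Coxeter element in type \(A\), \(B\), or \(C\). If
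\(\sigma_z^{\NC}\) is dual to \(u^{-1}X_u^{uc'}\) and \(\ell(w)=\ell(c')\),
then \(a_w^z\) is the weighted number of sequences \(D\in\Del(u,uc')\) with
\(w(D)=w\).
\end{cor}

\subsection{Organization}

Section~\ref{sec:prelim} fixes conventions and recalls the Chevalley formula
and divided differences. Section~\ref{sec:unimodal} studies unimodal
intervals and proves the one-signed Chevalley formula.
Section~\ref{sec:model} defines the moves and proves the counting rule.
Section~\ref{sec:coefficients} derives the two coefficient interpretations.

\section{Preliminaries}\label{sec:prelim}

We collect the standard facts used in the proofs. Write
\([n]=\{1,\ldots,n\}\). Permutations are composed from right to left and are
displayed by their values at \(1,\ldots,n\).

\subsection{Weyl groups as permutation groups}\label{subsec:weyl}

In type \(A_{n-1}\), let \(P=[n]\) and \(I=[n-1]\), and let \(W\) be the group
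of permutations of \(P\). In types \(B_n\) and \(C_n\), let
\[
  P=\{1<2<\cdots<n<\bar n<\cdots<\bar2<\bar1\},\qquad I=[n],
\]
and let \(W\) be the group of permutations of \(P\) that commute with the
order-reversing involution \(k\mapsto\bar k\). Statements involving bars are
to be ignored in type \(A\). Elements of \(P\) are called \emph{positions}.
For \(\theta\in P\), put \(P_{\le\theta}=\{k\in P:k\le\theta\}\), and define
\(P_{<\theta}\) similarly.

Let \(\varepsilon_1,\ldots,\varepsilon_n\) be an orthonormal basis of
\(\mathbb R^n\), and put \(\varepsilon_{\bar k}=-\varepsilon_k\). The group
\(W\) acts by \(w\varepsilon_k=\varepsilon_{w(k)}\). For \(i\in I\), let
\(i^+\) be the successor of \(i\) in \(P\). The simple reflection \(s_i\)
exchanges \(i\) with \(i^+\), and also exchanges their bars. Its root is
\begin{equation}\label{eq:simple-root}
  \alpha_i=
  \begin{cases}
    \varepsilon_{n}=-\varepsilon_{n^+},&\text{in type \(B\) with } i=n,\\
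    \varepsilon_i-\varepsilon_{i^+},&\text{otherwise.}
  \end{cases}
\end{equation}

A reflection \(t\) is either a transposition or a product
\((a\ b)(\bar a\ \bar b)\) of two disjoint transpositions. Write \(\beta_t\)
for its positive root. If \(a<b=t(a)\), then \(\beta_t\) is a positive
multiple of \(\varepsilon_a-\varepsilon_b\), and therefore
\begin{equation}\label{eq:bruhat}
  w<wt\quad\Longleftrightarrow\quad w(a)<w(b).
\end{equation}
Set \(m(t)=2\) if \(G\) has type \(B\) and \(t=(a\ \bar a)\), and set
\(m(t)=1\) otherwise. For every \(k\in P\),
\begin{equation}\label{eq:pairing}
  \langle\varepsilon_k,\beta_t^\vee\rangle=
  \begin{cases}
    m(t),&t(k)>k,\\
    0,&t(k)=k,\\
    -m(t),&t(k)<k.
  \end{cases}
\end{equation}

The \emph{length} of a Bruhat interval \([u,v]\) is \(\ell(v)-\ell(u)\).
We write \(x\lessdot y\) for a cover relation, and put
\[
  \Top(u,v)=\{t:u\le vt\lessdot v\},\qquad
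  \Bot(u,v)=\{t:u\lessdot ut\le v\},
\]
where \(t\) ranges over reflections. The \emph{facets} of \([u,v]\) are the
intervals \([u,vt]\) for \(t\in\Top(u,v)\) and \([ut,v]\) for
\(t\in\Bot(u,v)\). We use the lifting property
\cite[Proposition~2.2.7]{BB}: if \(s\) is simple, \(u\le v\), \(u<us\), and
\(vs<v\), then \(u\le vs\) and \(us\le v\).

\subsection{Schubert classes and interval functionals}

All cohomology has rational coefficients. We write \([\sigma_v]f\) for the
coefficient of \(\sigma_v\) in \(f\in H^\bullet(G/B)\). Each weight
\(\lambda\) defines a class of degree two. These classes generate the
cohomology ring, and the Chevalley formula \cite{Che} states that
\begin{equation}\label{eq:chevalley}
  \lambda\,\sigma_u=\sum_{u\lessdot ut}
    \langle\lambda,\beta_t^\vee\rangle\,\sigma_{ut}.
\end{equation}
Each \(s_i\) acts on \(H^\bullet(G/B)\) as a ring automorphism. The divided
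difference operators \cite{BGG,Dem} satisfy
\begin{equation}\label{eq:divided}
\begin{gathered}
  s_if=f-\alpha_i\,\partial_if,\qquad
  \partial_i(s_if)=-\partial_if,\qquad
  \partial_i(fg)=(\partial_if)\,g+(s_if)\,\partial_ig,\\
  \partial_i\sigma_w=
  \begin{cases}\sigma_{ws_i},&ws_i<w,\\0,&ws_i>w.\end{cases}
\end{gathered}
\end{equation}

For \(u,v\in W\), define a linear functional on \(H^\bullet(G/B)\) by
\[
  \varphi_{u,v}(f)=[\sigma_v](f\sigma_u).
\]
Then \(\varphi_{u,v}(\sigma_w)=C_{u,w}^v\). By \eqref{eq:chevalley}, we have
\(\varphi_{u,v}=0\) unless \(u\le v\), and
\(\varphi_{u,u}(f)=[\sigma_{\mathrm{id}}]f\). If \(J=[u,v]\), we also write
\(\varphi_J\).

The product \(\lambda f\sigma_u\) can be expanded in two ways, by applying
\eqref{eq:chevalley} either to \(\lambda\cdot(f\sigma_u)\) or to
\(\lambda\sigma_u\). This gives
\begin{align}
  \varphi_{u,v}(\lambda f)
  &=\sum_{t\in\Top(u,v)}\langle\lambda,\beta_t^\vee\rangle\,
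     \varphi_{u,vt}(f)\label{eq:top}\\
  &=\sum_{t\in\Bot(u,v)}\langle\lambda,\beta_t^\vee\rangle\,
     \varphi_{ut,v}(f).\label{eq:bottom}
\end{align}

\section{Unimodal intervals and their facets}\label{sec:unimodal}

In this section, we define unimodal intervals and show that their facets are
again unimodal. We then prove that, for \(\lambda=\varepsilon_k\), one of the
expansions \eqref{eq:top} and \eqref{eq:bottom} has all its terms of one sign.

\subsection{Unimodal cycles}

Let \(\pi\in W\), and let \(Z\subseteq P\) be a cycle of \(\pi\). Fixed points
count as cycles. An \emph{arc} of \(Z\) is the empty set or a subset of the
form \(\{k,\pi(k),\ldots,\pi^j(k)\}\) with \(k\in Z\). The complement of an
arc in \(Z\) is an arc. We call \(Z\) \emph{unimodal} if
\(Z\cap P_{\le\theta}\) is an arc for every \(\theta\in P\), which agrees with
the description in the introduction. We call \(Z\) \emph{balanced} if
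\(\bar Z=Z\). In type \(A\), no cycle is balanced.

Let \(\Fix(\pi)\subseteq\mathbb R^n\) be the fixed space of \(\pi\), let
\(\Mov(\pi)\) be its orthogonal complement, and put
\(r(\pi)=\dim\Mov(\pi)\). The number \(r(\pi)\) is the reflection length of
\(\pi\) \cite{Car}. The space \(\Fix(\pi)\) is spanned by the vectors
\[
  \varepsilon_Z=\sum_{k\in Z}\varepsilon_k,\qquad
  Z\text{ an unbalanced cycle of }\pi .
\]
In types \(B\) and \(C\), its dimension is half the number of unbalanced
cycles.

\begin{defn}\label{def:unimodal}
Let \(u\le v\) and \(\pi=u^{-1}v\). The interval \([u,v]\) is
\emph{unimodal} if
\begin{enumerate}[(U1)]
  \item \(\ell(v)-\ell(u)=r(\pi)\);
  \item every cycle of \(\pi\) is unimodal;
  \item at most one cycle of \(\pi\) is balanced.
\end{enumerate}
\end{defn}

Different cycles may interleave in any way. For \(J=[u,v]\) and \(k\in P\),
define
\[
  \sg_J(k)=
  \begin{cases}
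    +1,&u(k)<v(k),\\
    0,&u(k)=v(k),\\
    -1,&u(k)>v(k).
  \end{cases}
\]
Since \(v(k)=u(\pi(k))\), the sign is zero exactly at the fixed points of
\(\pi\). Also, \(\sg_J(\bar k)=-\sg_J(k)\).

\begin{exam}\label{ex:running}
Let \(J=[1324,3412]\) in \(S_4\). Then \(\pi=s_1s_3s_2\) is the single cycle
\((1\ 2\ 4\ 3)\), and \(J\) has length \(3=r(\pi)\). Thus \(J\) is unimodal.
Its signs are \((+1,+1,-1,-1)\).
\end{exam}

\subsection{Facets}

The facets \([u,vt]\) and \([ut,v]\) have quotients \(\pi t\) and \(t\pi\),
respectively. The next lemma describes their cycles.

\begin{lem}\label{lem:facets}
Let \([u,v]\) be unimodal, let \(\pi=u^{-1}v\), and let
\(t\in\Top(u,v)\cup\Bot(u,v)\).
\begin{enumerate}[(i)]
  \item The reflection \(t\) maps each cycle of \(\pi\) to itself.
  \item Every cycle of \(\pi t\) or of \(t\pi\) is contained in a cycle of
    \(\pi\). Suppose \(t(k)=a\neq k\). The cycle of \(\pi t\) through \(k\) is
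    contained in \(\{\pi(a),\pi^2(a),\ldots,k\}\), and the cycle of \(t\pi\)
    through \(k\) is contained in \(\{\pi^{-1}(a),\pi^{-2}(a),\ldots,k\}\).
    Each list stops at the first occurrence of \(k\).
  \item Every facet of \([u,v]\) is unimodal.
\end{enumerate}
\end{lem}

\begin{proof}
Let \(\pi'\in\{\pi t,t\pi\}\) be the quotient of a facet defined by \(t\).
A saturated chain in the facet writes \(\pi'\) as a product of \(r(\pi)-1\)
reflections, so \(r(\pi')\le r(\pi)-1\). On the other hand,
\(\Mov(\pi)\subseteq\Mov(\pi')+\mathbb R\beta_t\). Comparing dimensions, we
obtain
\begin{equation}\label{eq:rank-drop}
  r(\pi')=r(\pi)-1,\qquad \beta_t\in\Mov(\pi).
\end{equation}
Hence \(t\) fixes \(\varepsilon_Z\) for every unbalanced cycle \(Z\). Such a
cycle is disjoint from \(\bar Z\), so it is determined by \(\varepsilon_Z\).
Thus \(t(Z)=Z\). By (U3), the remaining positions form at most one cycle,
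which must also be preserved. This proves (i).

Suppose \(t(k)=a\neq k\), and let \(Z\) be the cycle containing \(a\) and
\(k\). Multiplying \(\pi\) on the right by the transposition \((a\ k)\) cuts
\(Z\) into the arc
\[
  O=\{\pi(a),\pi^2(a),\ldots,k\}
\]
and its complement. Each piece keeps the cyclic order induced from \(Z\).

If \(t=(a\ k)(\bar a\ \bar k)\), we claim that \(\bar a\) and \(\bar k\) lie
in the same cycle of \(\pi\,(a\ k)\). This is clear if \(Z\) is unbalanced,
since both lie in \(\bar Z\). If \(Z\) is balanced of size \(2q\), then the bar
acts on \(Z\) as \(\pi^q\). Write \(k=\pi^j(a)\), where \(0<j<2q\) and
\(j\neq q\). The arc \(O\) contains both \(\bar a=\pi^q(a)\) and
\(\bar k=\pi^{j+q}(a)\) if \(j>q\), and it contains neither if \(j<q\).
This proves the claim, so the second transposition makes one further cut.

It follows that every cycle of \(\pi t\) is a subset of a cycle of \(\pi\),
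with the induced cyclic order, and that the cycle through \(k\) lies in \(O\).
Applying this argument to \(\pi^{-1}\) gives the corresponding statements for
\(t\pi=(\pi^{-1}t)^{-1}\). This proves (ii).

It remains to check (U1)--(U3) for the facet. Condition (U1) is
\eqref{eq:rank-drop}. Condition (U2) holds because an arc of \(Z\) meets any
subset of \(Z\) in an arc for the induced cyclic order. In types \(B\) and
\(C\), passing from \(\pi\) to \(\pi'\) increases the total number of cycles
by at most two. By \eqref{eq:rank-drop}, it increases the number of unbalanced
cycles by exactly two. The number of balanced cycles therefore does not
increase, which gives (U3).
\end{proof}

\begin{lem}\label{lem:extremes}
Let \([u,v]\) be unimodal. If \(k\) is the largest element of its cycle in
\(u^{-1}v\), then \(u(k)\ge v(k)\). If \(k\) is the smallest, then
\(u(k)\le v(k)\).
\end{lem}

\begin{proof}
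We use induction on the length. The case \(u=v\) is clear. Otherwise choose
\(t\in\Bot(u,v)\), and suppose \(k\) is the largest element of its cycle.
Lemma~\ref{lem:facets}(i) gives \(t(k)\le k\), so \(u(t(k))\le u(k)\) by
\eqref{eq:bruhat}. By parts (ii) and (iii) of the same lemma, \([ut,v]\) is
unimodal and \(k\) is the largest element of its cycle in \((ut)^{-1}v\).
The induction hypothesis gives \(u(t(k))\ge v(k)\), and hence
\(u(k)\ge v(k)\). Reversing the inequalities between elements of \(P\) proves
the second assertion.
\end{proof}

\subsection{A one-signed Chevalley formula}

Let \(J=[u,v]\) be unimodal, let \(\pi=u^{-1}v\), and let \(k\in P\). We call
\(k\) a \emph{top position} if
\[
  \sg_J(k)=+1\text{ and }\pi(k)>k,\qquad\text{or}\qquad
  \sg_J(k)=-1\text{ and }\pi(k)<k.
\]
Every other position of nonzero sign is a \emph{bottom position}.

\begin{defn}\label{def:facet-list}
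The \emph{facet list} of \(J\) at \(k\) is
\[
  \FF_k(J)=
  \begin{cases}
    \{[u,vt]:t\in\Top(u,v),\ t(k)\neq k\},&k\text{ is a top position},\\
    \{[ut,v]:t\in\Bot(u,v),\ t(k)\neq k\},&k\text{ is a bottom position},\\
    \varnothing,&\sg_J(k)=0.
  \end{cases}
\]
A facet \(K\in\FF_k(J)\) defined by the reflection \(t\) has weight
\(m(K)=m(t)\).
\end{defn}

\begin{prop}\label{prop:one-sign}
For every unimodal interval \(J\), every \(k\in P\), and every
\(f\in H^\bullet(G/B)\),
\[
  \varphi_J(\varepsilon_kf)
  =\sg_J(k)\sum_{K\in\FF_k(J)}m(K)\,\varphi_K(f).
\]
\end{prop}

\begin{proof}
Write \(J=[u,v]\) and \(\pi=u^{-1}v\). If \(\sg_J(k)=0\), then \(\{k\}\) is a
cycle of \(\pi\). By Lemma~\ref{lem:facets}(i), every \(t\in\Top(u,v)\) fixes
\(k\), so both sides vanish by \eqref{eq:top} and \eqref{eq:pairing}.

Suppose \(\sg_J(k)=+1\), that is, \(u(k)<v(k)\). Let \(Z\) be the cycle of
\(\pi\) through \(k\), and let \(A\) be the arc \(Z\cap P_{\le k}\).

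First assume \(\pi(k)>k\), so that \(k\) is a top position. By
\eqref{eq:top} and \eqref{eq:pairing}, it suffices to show that no
\(t\in\Top(u,v)\) has \(t(k)<k\). Suppose to the contrary that
\(a=t(k)<k\). Then \(a\in A\). Since \(\pi(k)\notin A\), the arc \(A\) ends at
\(k\), so it contains \(\pi(a),\pi^2(a),\ldots,k\).
By Lemma~\ref{lem:facets}(ii), the position \(k\) is the largest element of its
cycle in \(\pi t\). Apply Lemma~\ref{lem:extremes} to the unimodal interval
\([u,vt]\), and then apply \eqref{eq:bruhat} to \(vt<v\). We obtain
\[
  u(k)\ge v(a)>v(k),
\]
which is a contradiction.

Next assume \(\pi(k)<k\), so that \(k\) is a bottom position. We claim that
\(\pi^{-1}(k)>k\). Otherwise, the arc \(Z\setminus P_{<k}\) contains \(k\) but
neither of its neighbors in \(Z\), so it equals \(\{k\}\). Then \(k\) is the
largest element of \(Z\), contrary to Lemma~\ref{lem:extremes}. Thus the arc
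\(A\) begins at \(k\).

By \eqref{eq:bottom} and \eqref{eq:pairing}, it suffices to show that no
\(t\in\Bot(u,v)\) has \(t(k)<k\). If \(a=t(k)<k\), then \(a\in A\), and \(A\)
contains \(\pi^{-1}(a),\pi^{-2}(a),\ldots,k\). Hence \(k\) is the largest
element of its cycle in \(t\pi\). Apply \eqref{eq:bruhat} to \(u<ut\), and
apply Lemma~\ref{lem:extremes} to \([ut,v]\). We obtain
\[
  u(k)>u(a)\ge v(k),
\]
which is again a contradiction.

If \(\sg_J(k)=-1\), we reverse all inequalities between elements of \(P\) in
the preceding argument and take \(A=Z\setminus P_{<k}\). This shows that every
reflection defining a member of \(\FF_k(J)\) satisfies \(t(k)<k\). By
\eqref{eq:pairing}, its coefficient is \(-m(t)\), as required.
\end{proof}

\section{A deletion model for unimodal intervals}\label{sec:model}

In this section, we define the moves and verify that they remain within the
family of unimodal intervals. We then compare the functionals before and
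after a keep move and deduce the counting rule.

\subsection{Keep and delete moves}\label{subsec:moves}

Let \(J=[u,v]\) be unimodal with \(u\neq v\). The \emph{pivot} of \(J\) is the
smallest \(i\in I\) such that
\begin{equation}\label{eq:pivot}
  \sg_J(i)>\sg_J(i^+).
\end{equation}
Put \(s=s_i\). The moves from \(J\) are as follows.

\begin{enumerate}[(M1)]
  \item Suppose \(u<us\) and \(vs<v\). The only move is a \emph{deletion} to
    \([u,vs]\), of weight \(1\).
  \item Otherwise, put \(J'=[us,vs]\). There is a \emph{keep} move to \(J'\),
    of weight \(1\), and there are the following \emph{deletions}:
    \begin{enumerate}[(a)]
      \item to \(J^\circ=[\max(u,us),\min(v,vs)]\), of weight \(1\), provided
        that \(\max(u,us)\le\min(v,vs)\);
      \item to each \(K\in\FF_{i^+}(J')\), of weight \(m(K)\);
      \item to each \(K\in\FF_i(J')\), of weight \(m(K)\), except that these
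        moves are omitted in type \(B\) when \(i=n\).
    \end{enumerate}
\end{enumerate}
Moves arising from different items are regarded as distinct, even if they have
the same target. Every deletion \emph{records} the letter \(i\). A keep move
records nothing.

To show that the process ends, we use the statistic
\[
  N(J)=\bigl|\{(a,b)\in P\times P:a<b,\ \sg_J(a)>\sg_J(b)\}\bigr|.
\]

\begin{prop}\label{prop:moves}
Let \(J=[u,v]\) be unimodal with \(u\neq v\).
\begin{enumerate}[(i)]
  \item The pivot exists.
  \item In case \textup{(M2)}, either \(u<us\) and \(v<vs\), or \(us<u\) and
    \(vs<v\). Moreover, \(J'\) is a unimodal interval of the same length as
    \(J\), and \(N(J')<N(J)\).
  \item Every deletion leads to a unimodal interval whose length is one less
    than that of \(J\).
\end{enumerate}
\end{prop}

\begin{proof}
Put \(\pi=u^{-1}v\). By Lemma~\ref{lem:extremes}, the smallest element of a
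nontrivial cycle of \(\pi\) has sign \(+1\), and the largest has sign \(-1\).
Hence there are adjacent positions \(a<b\) with \(\sg_J(a)>\sg_J(b)\). If \(a\)
is barred, then \(\bar b<\bar a\) is another such pair. We may therefore take
\(a\in I\), which proves (i).

Now let \(a=i\) be the pivot, and let \(b=i^+\). By \eqref{eq:pivot},
\begin{equation}\label{eq:pivot-values}
  u(a)\le v(a),\qquad u(b)\ge v(b).
\end{equation}
If \(us<u\), then \(v(a)\ge u(a)>u(b)\ge v(b)\), and so \(vs<v\). Outside case
(M1), this leaves only the two possibilities stated in (ii).

In both of them, the lifting property gives \(us\le vs\), and the length of the
interval is unchanged. The quotient of \(J'\) is \(s\pi s\), so (U1) and (U3)
hold for \(J'\). We also have \(\sg_{J'}(k)=\sg_J(s(k))\). Thus the keep move
sorts the signs at the adjacent positions \(a,b\), and at \(\bar b,\bar a\),
into increasing order. This gives \(N(J')<N(J)\).

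Before checking (U2), we show that \(a\) and \(b\) are not neighbors in a cycle
of \(\pi\). If they were, both inequalities in \eqref{eq:pivot-values} would be
strict. If \(\pi(a)=b\), then \(v(a)=u(b)\), so
\[
  u(a)<v(a)=u(b),\qquad v(b)<u(b)=v(a).
\]
If \(\pi(b)=a\), then \(v(b)=u(a)\), so
\[
  u(a)=v(b)<u(b),\qquad v(b)=u(a)<v(a).
\]
Either way we would be in case (M1).

The cycles of \(s\pi s\) are the sets \(s(Z)\), where \(Z\) is a cycle of
\(\pi\). To prove (U2), we must show that \(Z\cap s(P_{\le\theta})\) is an arc
of \(Z\) for all \(Z\) and \(\theta\). We have
\(s(P_{\le\theta})=P_{\le\theta}\) unless \(\theta=a\) or \(\theta=\bar b\).
The set \(P_{\le\bar b}\) is the complement of the image of \(P_{\le a}\) under
the bar, and the bar commutes with \(s\) and \(\pi\). It therefore suffices to
treat \(\theta=a\), where
\[
  s(P_{\le a})=P_{<a}\cup\{b\}.
\]
Put \(A=Z\cap P_{<a}\), which is an arc. If \(b\notin Z\), the intersection in
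question is \(A\). If \(b\in Z\) and \(a\notin Z\), it is the arc
\(Z\cap P_{\le b}\). Suppose that \(a,b\in Z\). Then \(A\cup\{a,b\}\) is an arc
with at least two elements, so it contains a neighbor of \(b\). That neighbor
is not \(a\), so it lies in \(A\). Hence \(A\cup\{b\}\) is an arc. This
completes the proof of (ii).

Finally, the target of (M1) is a facet of \(J\) by the lifting property. The
interval \(J^\circ\), when it exists, is \([us,v]\) or \([u,vs]\), and so it is
also a facet of \(J\). The targets in (b) and (c) are facets of \(J'\).
Thus (iii) follows from (ii) and Lemma~\ref{lem:facets}(iii).
\end{proof}

\subsection{The counting rule}

A \emph{deletion sequence} of a unimodal interval \([u,v]\) is a sequence of
moves that starts at \([u,v]\) and ends at an interval of length zero. Let
\(\Del(u,v)\) be the set of deletion sequences. If \(u=v\), it consists of the
empty sequence.

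By Proposition~\ref{prop:moves}, each \(D\in\Del(u,v)\) contains exactly
\(d=\ell(v)-\ell(u)\) deletions, and each deletion is immediately preceded by
at most \(\binom{|P|}{2}\) keep moves. In particular, \(\Del(u,v)\) is finite.
If \(D\) records \(i_1,\ldots,i_d\) in this order, set
\[
  w(D)=s_{i_d}\cdots s_{i_1},
\]
and let \(\wt(D)\) be the product of the weights of its moves.

\begin{thm}\label{thm:main}
Let \(G\) have type \(A\), \(B\), or \(C\), and let \([u,v]\) be unimodal.
For every \(w\in W\) with \(\ell(w)=\ell(v)-\ell(u)\),
\begin{equation}\label{eq:main}
  C_{u,w}^v=\sum_{\substack{D\in\Del(u,v)\\ w(D)=w}}\wt(D).
\end{equation}
\end{thm}

The two examples below show the kinds of moves and the role of the weights.

\begin{exam}\label{ex:trapezohedron}
We continue Example~\ref{ex:running}. The pivot of \(J=[1324,3412]\) is \(2\),
and both endpoints have a descent there, so we are in case (M2). The interval
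\(J'=[1234,3142]\) has signs \((+1,-1,+1,-1)\). Its positions \(2\) and \(3\)
are top positions, with
\[
  \FF_2(J')=\{[1234,1342]\},\qquad \FF_3(J')=\{[1234,3124]\}.
\]
There are four possible first moves, and all later moves are of type (M1):
\[
\begin{array}{c|c|c|c}
 \text{first move}&\text{target}&\text{recorded letters}&w(D)\\ \hline
 \text{keep}&[1234,3142]&(1,3,2)&3142\\
 \text{(a)}&[1324,3142]&(2,1,3)&2413\\
 \text{(b)}&[1234,3124]&(2,1,2)&3214\\
 \text{(c)}&[1234,1342]&(2,3,2)&1432.
\end{array}
\]
Consequently,
\[
  [X_{1324}^{3412}]=[X^{3142}]+[X^{2413}]+[X^{3214}]+[X^{1432}].
\]
Since \(\sigma_{1324}\) is a divisor class, this can be confirmed directly from
\eqref{eq:chevalley}.
\end{exam}

\begin{exam}\label{ex:rank-two}
In type \(B_2\) or \(C_2\), let \(J=[2\,\bar1,\ \bar2\,\bar1]\). Its quotient is
the reflection \((1\ \bar1)\), and its pivot is \(1\). We are in case (M2), with
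\(J'=[\bar1\,2,\ \bar1\,\bar2]\). The interval \(J^\circ\) does not exist, and
\(\FF_1(J')\) is empty. The list \(\FF_2(J')\) has one member, defined by
\(t=s_2\). Deleting to it records the letter \(1\), with weight \(m(s_2)\).
The keep move is followed by a deletion of type (M1), which records \(2\).
Hence the class of this curve is \(2[X^{s_1}]+[X^{s_2}]\) in type \(B\), and it
is \([X^{s_1}]+[X^{s_2}]\) in type \(C\).
\end{exam}

The proof of Theorem~\ref{thm:main} rests on the following comparison. The
identities \eqref{eq:bundle} and \eqref{eq:exchange} in its proof hold for
arbitrary intervals and are of the type used by Knutson \cite{Knu01,Knu03}.
Unimodality is needed only to expand the last term of \eqref{eq:exchange}.

\begin{lem}\label{lem:straightening}
Let \(J\) be a unimodal interval of positive length with pivot \(i\), and let
\(f\in H^\bullet(G/B)\). Then
\begin{equation}\label{eq:recurrence}
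  \sum_{\text{deletions }J\to K}\wt(J\to K)\,\varphi_K(\partial_if)=
  \begin{cases}
    \varphi_J(f),&\text{in case \textup{(M1)}},\\
    \varphi_J(f)-\varphi_{J'}(f),&\text{in case \textup{(M2)}}.
  \end{cases}
\end{equation}
\end{lem}

\begin{proof}
Write \(J=[u,v]\), \(s=s_i\), and \(\partial=\partial_i\). By
\eqref{eq:divided}, for every class \(h\) and every \(q\in W\) with \(q<qs\),
\begin{equation}\label{eq:extract}
  [\sigma_{qs}]h=[\sigma_q]\,\partial h .
\end{equation}
In case (M1), we have \(\partial\sigma_u=0\), so
\(\partial(f\sigma_u)=(\partial f)\sigma_u\). Taking \(q=vs\) in
\eqref{eq:extract} gives
\begin{equation}\label{eq:bundle}
  \varphi_{u,v}(f)=\varphi_{u,vs}(\partial f),
\end{equation}
which is the assertion.

In case (M2), put \(p=\min(u,us)\) and \(q=\min(v,vs)\). By
Proposition~\ref{prop:moves}(ii), the intervals \(J\) and \(J'\) are \([p,q]\)
and \([ps,qs]\) in some order. The Leibniz rule gives
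\(\partial(f\sigma_{ps})=(\partial f)\sigma_{ps}+(sf)\sigma_p\). By
\eqref{eq:extract}, it follows that
\[
  \varphi_{ps,qs}(f)=\varphi_{p,q}(sf)+\varphi_{ps,q}(\partial f).
\]
Replacing \(f\) by \(sf\) and using \(\partial(sf)=-\partial f\), we also obtain
\[
  \varphi_{p,q}(f)=\varphi_{ps,qs}(sf)+\varphi_{ps,q}(\partial f).
\]
Thus, in either order, \(\varphi_J(f)=\varphi_{J'}(sf)+\varphi_{ps,q}(\partial f)\).
Since \(sf=f-\alpha_i\partial f\), this becomes
\begin{equation}\label{eq:exchange}
  \varphi_J(f)-\varphi_{J'}(f)
  =\varphi_{ps,q}(\partial f)-\varphi_{J'}(\alpha_i\,\partial f).
\end{equation}
The first term on the right is the contribution of the deletion (a). It
vanishes when \(J^\circ=[ps,q]\) does not exist.

To expand the second term, note that \eqref{eq:pivot} gives
\(\sg_{J'}(i)<\sg_{J'}(i^+)\). Hence
\[
  \sg_{J'}(i)\le0\le\sg_{J'}(i^+).
\]
The interval \(J'\) is unimodal, so Proposition~\ref{prop:one-sign} yields
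\[
  \varphi_{J'}(\varepsilon_{i^+}\partial f)
   =\sum_{K\in\FF_{i^+}(J')}m(K)\,\varphi_K(\partial f),\qquad
  -\varphi_{J'}(\varepsilon_i\,\partial f)
   =\sum_{K\in\FF_i(J')}m(K)\,\varphi_K(\partial f).
\]
By \eqref{eq:simple-root}, we have
\(-\alpha_i=\varepsilon_{i^+}-\varepsilon_i\), except in type \(B\) with
\(i=n\), where \(-\alpha_i=\varepsilon_{i^+}\). Therefore
\(-\varphi_{J'}(\alpha_i\partial f)\) is exactly the contribution of the
deletions (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove that, for every unimodal interval \(J=[u,v]\) of length \(d\) and every
class \(f\),
\begin{equation}\label{eq:functional-form}
  \varphi_J(f)=\sum_{D\in\Del(u,v)}\wt(D)\,
    [\sigma_{\mathrm{id}}]\bigl(\partial_{i_d}\cdots\partial_{i_1}f\bigr),
\end{equation}
where \(i_1,\ldots,i_d\) are the letters recorded by \(D\).
We use induction on \((d,N(J))\) in lexicographic order.
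If \(d=0\), both sides equal \([\sigma_{\mathrm{id}}]f\).

Suppose \(d>0\), and let \(i\) be the pivot. By Proposition~\ref{prop:moves},
the induction hypothesis applies to the target of every move from \(J\).
Group the terms on the right of \eqref{eq:functional-form} by the first move.
The sequences beginning with a keep move, if there is one, contribute
\(\varphi_{J'}(f)\). The sequences beginning with a given deletion \(J\to K\)
contribute \(\wt(J\to K)\,\varphi_K(\partial_if)\). By
Lemma~\ref{lem:straightening}, the total is \(\varphi_J(f)\).

Now take \(f=\sigma_w\) with \(\ell(w)=d\). By \eqref{eq:divided}, the class
\(\partial_{i_d}\cdots\partial_{i_1}\sigma_w\) equals \(\sigma_{\mathrm{id}}\)
if \(w=s_{i_d}\cdots s_{i_1}\), and it is zero otherwise. Thus
\eqref{eq:functional-form} gives \eqref{eq:main}.
\end{proof}

\section{Combinatorial interpretations for Coxeter elements}
\label{sec:coefficients}

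In this section, we apply Theorem~\ref{thm:main} to Coxeter Richardson
varieties and to the Coxeter flag variety. Throughout, \(G\) has type \(A\),
\(B\), or \(C\).

\subsection{From Coxeter Richardson varieties to Schubert varieties}

The only point to verify is that the relevant intervals are unimodal.

\begin{prop}\label{prop:coxeter}
Let \(c'\) be a product of distinct simple reflections, in any order, and
suppose \(\ell(uc')=\ell(u)+\ell(c')\). Then \([u,uc']\) is unimodal, and so is
each of its subintervals.
\end{prop}

\begin{proof}
Length-additivity gives \(u\le uc'\). The simple roots are linearly
independent, so \(r(c')\) is the number of factors of \(c'\) by
\cite[Lemmas~2 and~3]{Car}. This number is \(\ell(c')\), and (U1) follows.

Fix \(\theta\in P\). At most one simple reflection fails to preserve
\(P_{\le\theta}\), and that reflection moves exactly one element out of
\(P_{\le\theta}\). It occurs at most once in \(c'\). Hence \(c'\) moves at most
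one element out of \(P_{\le\theta}\).

If a cycle of \(c'\) met \(P_{\le\theta}\) in a set that is not an arc, then at
least two elements of that cycle would be moved out of \(P_{\le\theta}\). This
proves (U2). Each balanced cycle contains an element that is moved out of
\(P_{\le n}\), so there is at most one such cycle. This proves (U3).
Finally, every subinterval is reached by passing repeatedly to facets, so the
last assertion follows from Lemma~\ref{lem:facets}(iii).
\end{proof}

Combining Proposition~\ref{prop:coxeter}, Theorem~\ref{thm:main}, and
\eqref{eq:richardson} gives the following expansion.

\begin{cor}\label{cor:coxeter}
Let \(c'\) be a product of distinct simple reflections, and suppose
\(\ell(uc')=\ell(u)+\ell(c')\). Then
\[
  [X_u^{uc'}]=\sum_{\substack{D\in\Del(u,uc')\\ \ell(w(D))=\ell(c')}}
    \wt(D)\,[X^{w(D)}].
\]
In types \(A\) and \(C\), for \(\ell(w)=\ell(c')\), the structure constant
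\(C_{u,w}^{uc'}\) is the number of deletion sequences of \([u,uc']\) whose
recorded letters form a reduced word of \(w^{-1}\).
\end{cor}

\subsection{From Schubert classes to Coxeter Schubert classes}

Fix a Coxeter element \(c\). We use the following results of Bergeron, Gagnon,
Spink, and Tewari, which are stated in \cite[Section~1]{BGST}.
The variety \(\CFl_c\) has an affine paving indexed by the \(c\)-noncrossing
partitions \(z\). The closure \(X^z_{\NC}\) of the cell indexed by \(z\) has the
form
\begin{equation}\label{eq:cell}
  X^z_{\NC}=u^{-1}X_u^{uc'},
\end{equation}
where \(c'\) is a subproduct of \(c\) and
\(\ell(uc')=\ell(u)+\ell(c')\). The possible pairs \((u,c')\) are determined
there explicitly from \(z\). The classes \(\sigma_z^{\NC}\) form the basis dual
to the homology classes \([X^z_{\NC}]\).

\begin{cor}\label{cor:cfl}
Let \(z\) be a \(c\)-noncrossing partition, and choose \(u\) and \(c'\) as in
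\eqref{eq:cell}. For every \(w\in W\) with \(\ell(w)=\ell(c')\), the coefficient
in \eqref{eq:restriction} is
\[
  a_w^z=\sum_{\substack{D\in\Del(u,uc')\\ w(D)=w}}\wt(D).
\]
For all other \(w\), the coefficient is zero.
\end{cor}

\begin{proof}
By duality, \(a_w^z\) is the value of \(\sigma_w\) on \([X^z_{\NC}]\). Since
\(G\) is connected, left translation does not change homology classes in
\(G/B\). Thus \([X^z_{\NC}]=[X_u^{uc'}]\), and the assertion follows from
Corollary~\ref{cor:coxeter}.
\end{proof}

\begin{remark}\label{rem:limits}
Condition (U1) alone does not make one of the two Chevalley expansions
one-signed. The interval \([1324,2431]\) satisfies (U1), but its quotient
\((1\ 3\ 2\ 4)\) is not unimodal. For this interval, \(\Top\) contains
\((2\ 3)\) and \((3\ 4)\), while \(\Bot\) contains \((1\ 3)\) and \((3\ 4)\).
Both expansions of multiplication by \(\varepsilon_3\) therefore have terms of
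both signs.

The proof also uses the total order on \(P\), and we do not know a substitute
in type \(D\) or in the exceptional types. The difficulty is visible in
\(D_4\), with central node \(2\). The mutually orthogonal roots
\[
  \alpha_1+\alpha_2+\alpha_3,\qquad
  \alpha_1+\alpha_2+\alpha_4,\qquad
  \alpha_2+\alpha_3+\alpha_4
\]
all pair to zero with \(\alpha_2\), and their pairings with each other simple
root have both signs. This suggests that a rule in type \(D\) needs a move
involving more than one simple reflection.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGNST}
N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari,
\emph{The quasisymmetric flag variety: a toric complex on noncrossing
partitions}, arXiv:2508.12171.

\bibitem{BGST}
N.~Bergeron, L.~Gagnon, H.~Spink, and V.~Tewari,
\emph{The Coxeter flag variety}, arXiv:2601.23111.

\bibitem{BGG}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand,
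\emph{Schubert cells and cohomology of the spaces \(G/P\)},
Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{Car}
R.~W. Carter,
\emph{Conjugacy classes in the Weyl group},
Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{Che}
C.~Chevalley,
\emph{Sur les d\'ecompositions cellulaires des espaces \(G/B\)},
Proc. Sympos. Pure Math. \textbf{56}, Part~1 (1994), 1--23.

\bibitem{Dem}
M.~Demazure,
\emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem{GZ}
Y.~Gao and H.~Zhu,
\emph{Boolean structure constants}, preprint, 2024.

\bibitem{Knu01}
A.~Knutson,
\emph{Descent-cycling in Schubert calculus},
Experiment. Math. \textbf{10} (2001), 345--353.

\bibitem{Knu03}
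A.~Knutson,
\emph{A Schubert calculus recurrence from the noncomplex \(W\)-action on
\(G/B\)}, arXiv:math/0306304.

\bibitem{KSS}
A.~Knutson, M.~Sanchez, and M.~Sherman-Bennett,
\emph{Permutahedra, Lusztig varieties, degenerations, and subdivisions},
arXiv:2607.02701.

\bibitem{Lee}
H.~Lee,
\emph{A lattice path model for Schubert and forest polynomials: positivity and
combinatorial interpretations}, arXiv:2610.39077.

\bibitem{NST}
P.~Nadeau, H.~Spink, and V.~Tewari,
\emph{The geometry of quasisymmetric coinvariants}, arXiv:2410.12643.

\bibitem{NT}
P.~Nadeau and V.~Tewari,
\emph{Forest polynomials and the class of the permutahedral variety},
Adv. Math. \textbf{453} (2024), arXiv:2306.10939.

\bibitem{ST25}
H.~Spink and V.~Tewari,
\emph{Richardson tableaux and Schubert positivity}, preprint, 2025.

\bibitem{ST26}
H.~Spink and V.~Tewari,
\emph{Long range divided differences, clusters, and Graham-positivity},
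arXiv:2609.10735.

\end{thebibliography}

\end{document}
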